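\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts,mathrsfs}
\usepackage[cmtip,all]{xy}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\newtheorem*{Remarks*}{Remarks}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\GGG}{\mathscr{G}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\UUU}{\mathscr{U}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\II}{{\mathbb{I}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\WW}{{\mathbb{W}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\hatW}{\widehat W}

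\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\incl}{incl}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{A Short Proof of Duality for Dieudonn\'e Displays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that Zink's equivalence between
Dieudonn\'e displays and $p$-divisible groups respects duality.
The torsion points of a $p$-divisible group can be described by
extensions of $\QQ_p/\ZZ_p$. Hence there is only one equivalence that
commutes with base change and sends the unit object to $\QQ_p/\ZZ_p$,
and the theorem follows.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. A local ring $R$ with maximal ideal $\Fm$ is called
admissible if it is $\Fm$-adically complete and separated, its residue
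field $k$ is perfect of characteristic $p$, and either $p$ is odd or
$pR=0$. It need not be noetherian.

Zink \cite{Zink-DDisp} constructs an equivalence $\BT$ from Dieudonn\'e
displays to $p$-divisible groups. Each of the two categories has a
duality, written $\PPP\mapsto\PPP^t$ and $G\mapsto G^\vee$. The purpose
of this note is to give a simple proof of the following result of Lau
\cite{Lau-Dual}.

\begin{Thm*}
For Dieudonn\'e displays $\PPP$ over admissible local rings there are
isomorphisms
$$
\Psi:\BT(\PPP^t)\cong\BT(\PPP)^\vee
$$
which are functorial in $\PPP$ and compatible with base change by local
homomorphisms.
\end{Thm*}

Here is the argument for artinian rings, to which the general case
reduces by a passage to the limit. Let $D=\QQ_p/\ZZ_p$. A point of
$G[p^n]$ is a homomorphism $D[p^n]\to G$, and we can push out the sequence
$0\to D[p^n]\to D\to D\to 0$ along it. This gives a bijection
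\begin{equation}
\label{EqStar}
\tag{$\star$}
G[p^n](S)\;\cong\;
\left\{\begin{array}{c}
\text{extensions $0\to G_S\to E\xrightarrow{\pi}D\to 0$ over $S$}\\
\text{with a map $t:D\to E$ such that $\pi t=p^n$}
\end{array}\right\}\Big/\cong.
\end{equation}
The right hand side involves only objects and arrows of the category of
$p$-divisible groups over $S$. Let $\UUU$ be the Dieudonn\'e display of
$D$. If $B$ is any equivalence from Dieudonn\'e displays to $p$-divisible
groups that commutes with base change and sends $\UUU$ to $D$, then
\eqref{EqStar} describes the points of $B(\PPP)$ in terms of Dieudonn\'e
displays, without reference to $B$. So any two such equivalences are
isomorphic. Both $\PPP\mapsto\BT(\PPP)$ and
$\PPP\mapsto\BT(\PPP^t)^\vee$ are of this kind, which proves the theorem.

The proof in \cite{Lau-Dual} expresses $\BT$ by a complex of flat sheaves,
defines $\Psi$ through the cohomological theory of biextensions, and shows
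that it is an isomorphism by treating etale, multiplicative and
bi-infinitesimal groups separately. The last case uses Cartier's duality
for Witt vectors \cite{Cartier} and has predecessors in \cite{Norman} and
\cite{Zink-Disp}. A second route goes through the crystalline construction
of the inverse of $\BT$ in \cite{Lau-Rel} and the crystalline duality
theorem of \cite{BBM}. Our deduction needs no pairing, no biextensions or
crystals, and no distinction of cases, and $\Psi$ is bijective by
construction. In exchange we use Zink's theorem that $\BT$ is an
equivalence over artinian rings, which the duality argument of
\cite{Lau-Dual} avoids.

The two ideas that we combine are not new. The relation between points and
extensions of $\QQ_p/\ZZ_p$ is familiar from Serre--Tate theory
\cite{Katz}; see also \cite{Mazur-Messing} Theorem 10.2,
\cite{Zink-DDisp} Proposition 19, and the appendix of \cite{Lau-Dual}.
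The rigidity of the category of $p$-divisible groups is due to Lau, and
section 8 of \cite{Lau-Rel} is the earlier work closest to ours. There it
is shown, in order to compare $\BT$ with the crystalline functor, that an
exact automorphism of the fibred category of $p$-divisible groups over
artinian rings which fixes $\QQ_p/\ZZ_p$ is trivial. The automorphism is
extended to finite flat group schemes by resolving them by $p$-divisible
groups, and then Yoneda's lemma is applied to $\Hom(\ZZ/p^n\ZZ,-)$. Our
Proposition \ref{PrRigid} is a variant of this result, in which
\eqref{EqStar} makes the resolutions and the exactness hypothesis
unnecessary. The point of this note is that such an elementary form of
rigidity already yields the whole duality theorem.

Recently Hoff and Lau \cite{Hoff-Lau} extended the equivalence, with its
compatibility with duality, to all rings in which $p$ is nilpotent, using
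sheared Witt vectors and crystalline Dieudonn\'e theory. They also use
rigidity, and they recover $G$ from the sheaf
$T_pG=\underline{\Hom}(D,G)$. For connected $G$ this sheaf has no non-zero
sections over artinian rings. One may regard \eqref{EqStar} as a substitute
that stays within Zink's original theory.

Section \ref{Se1} contains the definitions and the precise form of
\eqref{EqStar}, which is proved in section \ref{Se2}. The theorem is
deduced for artinian rings in section \ref{Se3} and for all admissible
rings in section \ref{Se4}. The appendix is not needed for this. It derives
from \eqref{EqStar} the formula by which $\BT$ is defined in
\cite{Lau-Dual}, so that the theorem is obtained for that definition too,
without using any result of \cite{Lau-Dual}.

\section{A formula for torsion points}
\label{Se1}

We first collect the definitions; see \cite{Zink-DDisp}. Let $R$ be
admissible, and let $\hatW(\Fm)$ be the ideal of $W(R)$ formed by the Witt
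vectors whose components lie in $\Fm$ and tend to zero. The ring
homomorphism $W(R)\to W(k)$ has a unique section, and
$$
\WW(R)=W(k)\oplus\hatW(\Fm)
$$
is a local subring of $W(R)$, stable under the Frobenius $f$ and the
Verschiebung $v$. The kernel of $\WW(R)\to R$ is $\II_R=v(\WW(R))$.

\begin{Def}
A Dieudonn\'e display $\PPP=(P,Q,F,F_1)$ over $R$ consists of a finite
free $\WW(R)$-module $P$, a submodule $Q\supseteq\II_RP$ with $P/Q$ free
over $R$, and $f$-linear maps $F:P\to P$ and $F_1:Q\to P$, such that
$F_1(Q)$ generates $P$ and $F_1(v(w)x)=wF(x)$ for all $w\in\WW(R)$ and
$x\in P$.
\end{Def}

\begin{Remarks*}
The following linear algebra is the same as for displays; cf.\
\cite{Zink-Disp} Lemma 9 and Definitions 19 \& 20.

(1) We have $F=pF_1$ on $Q$. One can write $P=L\oplus T$ with
$Q=L\oplus\II_RT$. The values of $F_1$ on a basis of $L$ and of $F$ on a
basis of $T$ form an invertible matrix. It determines $\PPP$, and every
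invertible matrix occurs. Base change by a local homomorphism $R\to S$,
written $\PPP\mapsto\PPP_S$, applies $\WW(R)\to\WW(S)$ to this matrix.

(2) The dual $\PPP^t=(P^t,Q^t,F^t,F_1^t)$ has $P^t=\Hom(P,\WW(R))$ and
$Q^t=\{x'\mid\langle x',Q\rangle\subseteq\II_R\}$, and it is characterised
by $v\langle F_1^tx',F_1x\rangle=\langle x',x\rangle$ for $x'\in Q^t$ and
$x\in Q$. Its matrix is the inverse transpose of that of $\PPP$, with the
two summands changing roles. Thus $\PPP^{tt}=\PPP$, and
$\PPP\mapsto\PPP^t$ is an anti-equivalence that commutes with base change.

(3) The Dieudonn\'e displays
$$
\UUU=(\WW(R),\WW(R),pf,f),\qquad\GGG_m=(\WW(R),\II_R,f,v^{-1})
$$
are dual to each other because $v(af(x))=v(a)x$.
\end{Remarks*}

Let $\AAA$ be the category of admissible artinian local rings. If
$R\in\AAA$, then an algebraic closure $\bar k$ of $k$ lies in $\AAA$, and
every finite $R$-algebra is a finite product of rings in $\AAA$. We write
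$D$ for the constant $p$-divisible group $\QQ_p/\ZZ_p$ over any base, and
$p^{-n}$ for the standard generator of $D[p^n]$.

\begin{Def}
A \emph{normalised equivalence} $B$ consists of an equivalence of
categories
$$
B:\{\text{Dieudonn\'e displays over $R$}\}\to
\{\text{$p$-divisible groups over $R$}\}
$$
for each $R\in\AAA$, of functorial isomorphisms $B(\PPP_S)\cong B(\PPP)_S$
for the homomorphisms $R\to S$ in $\AAA$, compatible with composition, and
of isomorphisms $B(\UUU)\cong D$ compatible with base change.
\end{Def}

These isomorphisms will be treated as identifications. Like every
equivalence between additive categories, $B$ is additive. We do not assume
that it is exact. The only result of Dieudonn\'e theory that we use is the
following.

\begin{Thm}[Zink]
\label{ThZink}
The functor $\BT$ is a normalised equivalence, and there are isomorphisms
$\BT(\GGG_m)\cong\mu_{p^\infty}$ compatible with base change.
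\end{Thm}

That $\BT$ is an equivalence is the main theorem of \cite{Zink-DDisp}, and
the other assertions can be read off from its construction. For connected
groups $\BT$ is the functor of \cite{Zink-Disp}, which commutes with base
change and takes $\GGG_m$ to $\mu_{p^\infty}$ by the Artin--Hasse
exponential. If $Q=P$, then $\BT(\PPP)$ is the etale group with Tate module
$(W(\bar k)\otimes P)^{F_1=\id}$, which is $\ZZ_p$ for $\UUU$. A general
object is an extension of an etale by a connected one. Such an extension
has no non-trivial automorphisms, and its class is carried over by the
isomorphisms of \cite{Zink-DDisp} Propositions 18 \& 19, which are natural
in $R$.

\begin{Def}
\label{DefX}
For a Dieudonn\'e display $\PPP$ over $R\in\AAA$ and $n\geq 0$ let
$X_n(\PPP)$ be the set of isomorphism classes of quadruples
$\xi=(\EEE,i,\pi,t)$, where
\begin{equation}
\label{EqCx}
0\to\PPP\xrightarrow{i}\EEE\xrightarrow{\pi}\UUU\to 0
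\end{equation}
is a complex of Dieudonn\'e displays over $R$ that becomes split exact over
$\bar k$, and $t:\UUU\to\EEE$ is a morphism with $\pi t=p^n$. An
isomorphism of quadruples is an isomorphism of the middle terms that
commutes with $i$, $\pi$, $t$.
\end{Def}

\begin{Thm}
\label{ThPoints}
Let $B$ be a normalised equivalence and $\PPP$ a Dieudonn\'e display over
$R\in\AAA$. The equation $B(i)(x_B(\xi))=B(t)(p^{-n})$ defines a bijection
$$
x_B:X_n(\PPP)\xrightarrow{\;\sim\;}B(\PPP)[p^n](R)
$$
with the following properties.
\begin{enumerate}
\item[(a)] It commutes with base change in $\AAA$.
\item[(b)] We have $x_B(\EEE,i,\pi,pt)=x_B(\EEE,i,\pi,t)$ in
$B(\PPP)[p^{n+1}](R)$.
\item[(c)] Let $g:\PPP\to\PPP'$ be a morphism, $\xi\in X_n(\PPP)$, and
$\xi'\in X_n(\PPP')$. Then $B(g)$ maps $x_B(\xi)$ to $x_B(\xi')$ if and
only if there is a morphism $h:\EEE\to\EEE'$ with $hi=i'g$ and $ht=t'$.
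\end{enumerate}
\end{Thm}

\section{Proof of the formula}
\label{Se2}

Exactness for $p$-divisible groups refers to fppf sheaves.

\begin{Lemma}
\label{LeExact}
A complex of $p$-divisible groups $0\to G\to E\to D\to 0$ over $R\in\AAA$
is exact if and only if it becomes split exact over $\bar k$.
\end{Lemma}

\begin{proof}
If the complex is exact, so is the sequence of its $\bar k$-valued points.
That sequence splits because $G(\bar k)$ is divisible, and a section
$\QQ_p/\ZZ_p\to E(\bar k)$ is the same as a section $D\to E_{\bar k}$.

Conversely, assume that the complex is split exact over $\bar k$. Then the
same holds for its $p^n$-torsion. By the fibre criterion for flatness
$E[p^n]\to D[p^n]$ is faithfully flat, so its kernel $K$ is finite and
flat. The homomorphism $G[p^n]\to K$ is an isomorphism over $\bar k$, hence
an isomorphism by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThPoints}]
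Let $G=B(\PPP)$. Since $B$ is an additive equivalence over $R$ and over
$\bar k$ and commutes with base change, Lemma \ref{LeExact} shows that $B$
identifies $X_n(\PPP)$ with the set of isomorphism classes of quadruples
$(E,i,\pi,t)$, where $(E,i,\pi)$ is an extension of $p$-divisible groups of
$D$ by $G$, and $t:D\to E$ satisfies $\pi t=p^n$. Such a quadruple extends
uniquely to a commutative diagram with exact rows:
$$
\xymatrix@M+0.2em{
0 \ar[r] & D[p^n] \ar[r] \ar[d]^{x} & D \ar[r]^{p^n} \ar[d]^{t} &
D \ar[r] \ar@{=}[d] & 0 \\
0 \ar[r] & G \ar[r]^{i} & E \ar[r]^{\pi} & D \ar[r] & 0
}
$$
The element $x$ of $\Hom(D[p^n],G)=G[p^n](R)$ is $x_B(\xi)$. By the five
lemma the left hand square is a pushout, so $x$ determines the quadruple up
to isomorphism. Conversely, for any $x$ the pushout gives such a diagram.
Here $E$ is a $p$-divisible group because it is the quotient of $G\times D$
by a finite flat subgroup, the graph of $-x$. Thus $x_B$ is bijective.

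Property (a) is clear, and (b) holds as $pt(p^{-n-1})=t(p^{-n})$. Since $B$
is fully faithful, (c) can be checked for $p$-divisible groups. By the
universal property of the pushout, $h$ exists if and only if $i'gx$ is the
restriction of $t'$ to $D[p^n]$. That restriction is $i'x'$, so the
condition means $gx=x'$.
\end{proof}

\section{Duality}
\label{Se3}

\begin{Prop}
\label{PrRigid}
For any two normalised equivalences $B$ and $B'$ there is an isomorphism of
functors $\eta:B\cong B'$ compatible with base change.
\end{Prop}

\begin{proof}
Let $\PPP$ be a Dieudonn\'e display over $R\in\AAA$. For $R\to S$ in $\AAA$
we have the bijection
$$
\eta=x_{B'}\circ x_B^{-1}:\;
B(\PPP)[p^n](S)\cong X_n(\PPP_S)\cong B'(\PPP)[p^n](S).
$$
By Theorem \ref{ThPoints} (a) and (b) it is functorial in $S$ and
compatible with varying $n$. It is functorial in $\PPP$ because the
criterion in (c) does not involve $B$.

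Functoriality in $\PPP$ implies additivity. Indeed, let
$q_1,q_2:\PPP\oplus\PPP\to\PPP$ be the projections. Any two points
$x_1,x_2$ of $B(\PPP)[p^n](S)$ can be written as $x_j=B(q_j)z$ with $z$ in
$B(\PPP\oplus\PPP)[p^n](S)$, and then
$$
\eta(x_1+x_2)=\eta\bigl(B(q_1+q_2)z\bigr)=B'(q_1+q_2)\eta(z)
=\eta(x_1)+\eta(x_2).
$$

A finite $R$-scheme is a finite disjoint union of spectra of rings in
$\AAA$. By Yoneda's lemma, finite $R$-schemes therefore embed fully
faithfully into functors on the $R$-algebras in $\AAA$. So $\eta$ is a
compatible system of isomorphisms of group schemes
$B(\PPP)[p^n]\cong B'(\PPP)[p^n]$, that is, an isomorphism
$B(\PPP)\cong B'(\PPP)$. It commutes with base change because its effect on
$S$-valued points depends only on $\PPP_S$.
\end{proof}

\begin{Thm}
\label{ThArt}
For Dieudonn\'e displays $\PPP$ over rings in $\AAA$ there are isomorphisms
$\Psi:\BT(\PPP^t)\cong\BT(\PPP)^\vee$, functorial in $\PPP$ and compatible
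with base change.
\end{Thm}

\begin{proof}
Put $\BT'(\PPP)=\BT(\PPP^t)^\vee$. This functor is composed of an
equivalence and two anti-equivalences, all of which commute with base
change, and
$$
\BT'(\UUU)=\BT(\GGG_m)^\vee\cong\mu_{p^\infty}^\vee=D.
$$
Hence $\BT'$ is a normalised equivalence, and Proposition \ref{PrRigid}
gives an isomorphism $\eta:\BT(\PPP)\cong\BT(\PPP^t)^\vee$. Let $\Psi$ be
its dual.
\end{proof}

\section{General base rings}
\label{Se4}

Over admissible rings that are not artinian we only use that $\BT$ is a
functor which commutes with base change.

\begin{Lemma}
\label{LeLimit}
Let $B$ and $B'$ be functors from Dieudonn\'e displays to $p$-divisible
groups, defined over all admissible local rings and commuting with base
change. Every homomorphism $\eta:B\to B'$ that is defined over the rings in
$\AAA$ and compatible with base change extends uniquely to a homomorphism
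over all admissible local rings that is compatible with base change.
\end{Lemma}

\begin{proof}
Assume first that $\Fm$ is nilpotent. Then $R$ is the filtered union of its
$W(k)$-subalgebras $R_\alpha$ generated by finitely many elements of $\Fm$,
and these lie in $\AAA$. An element of $\hatW(\Fm)$ has only finitely many
non-zero components, so $\WW(R)$ is the union of the rings $\WW(R_\alpha)$.
A Dieudonn\'e display is given by an invertible matrix. A morphism is given
by a matrix, with one block in $\II_R$, that satisfies finitely many
equations. Hence every $\PPP$ over $R$ has a model over some $R_\alpha$,
and for given models of $\PPP$ and $\PPP'$ every morphism $\PPP\to\PPP'$ is
defined over some larger $R_\beta$.

We must define $\eta_\PPP$ by base change from a model. Since morphisms
descend, and in particular the identity of $\PPP$ descends with respect to
any two models, the result is independent of the model and functorial in
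$\PPP$. It is compatible with a local homomorphism $R\to R'$ of such rings
because each $R_\alpha$ is mapped into some $R'_\beta$.

For general $R$ and for $p$-divisible groups $G$ and $H$ over $R$ we have
$$
\Hom(G,H)=\varprojlim_r\Hom(G_{R/\Fm^r},H_{R/\Fm^r}),
$$
because $R$ is complete and the affine algebras of $G[p^n]$ and $H[p^n]$
are finite free $R$-modules. So the homomorphisms $\eta$ over the rings
$R/\Fm^r$ come from a unique homomorphism over $R$. Functoriality and
compatibility with base change can be checked modulo the powers of the
maximal ideal.
\end{proof}

\begin{Remark*}
The same two steps extend the functor $\BT$ itself from $\AAA$ to all
admissible rings, and by the lemma an extension that commutes with base
change is unique. So it does not matter that \cite{Zink-DDisp} considers
only noetherian rings.
\end{Remark*}

\begin{proof}[Proof of the theorem of the introduction]
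Apply Lemma \ref{LeLimit} to the isomorphism $\eta:\BT\cong\BT'$ in the
proof of Theorem \ref{ThArt} and to its inverse. By uniqueness the two
extensions are mutually inverse. Again let $\Psi$ be the dual of $\eta$.
\end{proof}

As a complement we note that there is essentially no choice for $\Psi$.

\begin{Prop}
\label{PrUnique}
Let $\Psi':\BT(\PPP^t)\to\BT(\PPP)^\vee$ be any family of homomorphisms
that is functorial in $\PPP$ and compatible with base change. Then
$\Psi'=c\Psi$ for a constant $c\in\ZZ_p$. In particular, if $\Psi'$ is an
isomorphism for $\PPP=\UUU$, it is an isomorphism for all $\PPP$.
\end{Prop}

\begin{proof}
By Lemma \ref{LeLimit} it suffices to consider rings in $\AAA$. The
endomorphism $\eta^{-1}\circ\Psi'^{\vee}$ of the functor $\BT$ acts on
$\BT(\UUU)=D$ by some $c\in\ZZ_p$. The homomorphisms
$R\to k\leftarrow\FF_p$ show that $c$ does not depend on $R$. Let
$\theta=\eta^{-1}\circ\Psi'^{\vee}-c$. For $\xi\in X_n(\PPP_S)$ and
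$x=x_{\BT}(\xi)$ we get
$$
\BT(i)(\theta x)=\theta\bigl(\BT(t)(p^{-n})\bigr)
=\BT(t)\bigl(\theta(p^{-n})\bigr)=0,
$$
so $\theta x=0$. Every point arises in this way, hence $\theta=0$.
\end{proof}

Thus the isomorphism constructed in \cite{Lau-Dual} agrees with ours up to
a constant in $\ZZ_p^\times$.

\appendix

\section{The complex of a Dieudonn\'e display}

Let $\PPP$ be a Dieudonn\'e display over an admissible local ring $R$.
Following \cite{Lau-Dual}, consider the category $\CCC_R$ of $R$-algebras
$S$ whose nilradical $\NNN(S)$ is nilpotent and contains $\Fm S$, and for
which $S_{\red}$ is a union of finite $k$-algebras. It is stable under
passing to finite algebras, and faithfully flat homomorphisms are taken as
coverings. Base change to
$\WW(S)=W(S_{\red})\oplus\hatW(\NNN(S))$ turns $P$ and $Q$ into sheaves.
Let $\varphi=F_1-\incl$ and
$$
Z(\PPP)=[Q\xrightarrow{\varphi}P]
$$
in degrees $0,1$. The following formula is the definition of $\BT$ in
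\cite{Lau-Dual}, where it is shown to agree with that of Zink. We deduce it
from Theorem \ref{ThPoints}. For the calculation of extensions compare
\cite{Zink-DDisp} Proposition 18.

\begin{Prop}
The complex $Z(\PPP)\otimes^L\QQ_p/\ZZ_p$ has cohomology only in degree
zero, and this cohomology sheaf is isomorphic to $G=\BT(\PPP)$,
functorially in $\PPP$.
\end{Prop}

\begin{proof}
The complex $Z(\PPP)\otimes^L\ZZ/p^n\ZZ$ is represented by
$$
K_n=[Q\to Q\oplus P\to P],\qquad
z\mapsto(p^nz,\varphi z),\quad(y,x)\mapsto\varphi y-p^nx
$$
in degrees $-1,0,1$. The complex in question is $\varinjlim K_n$, with
transition maps $z\mapsto z$, $(y,x)\mapsto(py,x)$, and multiplication by
$p$ in the three degrees. It suffices to prove the following for
$S\in\CCC_R$.
\begin{enumerate}
\item[(i)] $H^{-1}(K_n(S))=0$.
\item[(ii)] $H^0(K_n(S))\cong G[p^n](S)$, naturally in $S$, $\PPP$ and $n$.
\item[(iii)] Every element of $H^1(K_n(S))$ vanishes over a finite
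faithfully flat $S$-algebra.
\end{enumerate}

Assume first that $R=S\in\AAA$. The kernel of $\varphi$ is
$\Hom(\UUU,\PPP)=\Hom(D,G)$, which has no $p$-torsion. This gives (i).

For $x\in P$ let $\EEE_x$ be the extension of $\UUU$ by $\PPP$ with modules
$P\oplus\WW(S)e$ and $Q\oplus\WW(S)e$, where $F_1e=e-x$. Every complex
\eqref{EqCx} that is split exact over $\bar k$ has this form. Indeed, by
Nakayama's lemma $0\to P\to P_\EEE\to\WW(S)\to 0$ is exact and
$P/Q\to P_\EEE/Q_\EEE$ is bijective, so $1\in\WW(S)$ lifts to an element
$e\in Q_\EEE$, and $Q_\EEE=Q\oplus\WW(S)e$. Conversely, $\EEE_x$ splits
over $\bar k$. For there $F_1$ is bijective with inverse $V$, and
$\varphi V=\id-V$ is surjective on $P$: modulo $p$ this follows from Lang's
theorem on the part where $V$ is bijective and is clear on the part where
$V$ is nilpotent. If $x=\varphi z$, then $e+z$ is fixed by $F_1$ and gives
a splitting.

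A morphism $t:\UUU\to\EEE_x$ with $\pi t=p^n$ is given by an element
$t(1)=p^ne+y$ with $y\in Q$ that is fixed by $F_1$, which means that
$\varphi y=p^nx$. Replacing $e$ by $e-z$ with $z\in Q$ adds
$(p^nz,\varphi z)$ to $(y,x)$. Hence
$$
H^0(K_n(S))\cong X_n(\PPP)\cong G[p^n](S).
$$
This bijection is natural in $S$, $n$ and $\PPP$ by Theorem \ref{ThPoints}
(a), (b) and (c), and so it is additive as in the proof of Proposition
\ref{PrRigid}. This gives (ii).

For (iii) let $x\in P$ and $E=\BT(\EEE_x)$. After passing to a finite
faithfully flat local $S$-algebra, $p^{-n}$ lifts to $E[p^n]$, so there is
a homomorphism $s:D[p^n]\to E$ such that $\pi s$ is the inclusion. Then
$p^n\pi$ makes $E'=E/s(D[p^n])$ an extension of $D$ by $G$. By Theorem
\ref{ThZink} and Lemma \ref{LeExact} it corresponds to some $\EEE_{x'}$.
The projection $E\to E'$ corresponds to a morphism
$h:\EEE_x\to\EEE_{x'}$ that is the identity on $P$ and has $h(e)=p^ne'+y$
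with $y\in Q$. The relation $hF_1e=F_1he$ reads $x=p^nx'-\varphi y$, which
proves (iii).

Now let $R$ and $S\in\CCC_R$ be arbitrary. Then $S$ is an algebra over some
$R/\Fm^r$, and as in Lemma \ref{LeLimit} the base change of $\PPP$ to
$R/\Fm^r$ has a model over a finite $W(k)$-subalgebra $R_\alpha\in\AAA$.
The ring $S$ is the filtered union of its finite $R_\alpha$-subalgebras
$S_j$. These are finite products of rings in $\AAA$, so (i)--(iii) hold for
them. The cokernel of the injective map $\varinjlim\WW(S_j)\to\WW(S)$ is
$$
W(S_{\red})\big/\varinjlim W((S_j)_{\red}).
$$
On this group $p$ is bijective, since both rings have no $p$-torsion and
reduce to $S_{\red}$ modulo $p$. As functors to abelian groups, $P$ and $Q$
are finite sums of copies of $\WW$, using $v:\WW\cong\II$. It follows that
$\varinjlim K_n(S_j)\to K_n(S)$ is a quasi-isomorphism. As the functor
$G[p^n]$ commutes with filtered direct limits, (i)--(iii) hold for $S$.
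The isomorphism in (ii) is independent of the choices and natural, because
morphisms of Dieudonn\'e displays descend to some $R_\beta$ and a
homomorphism $S\to S'$ maps each $S_j$ into some $S'_l$.
\end{proof}

\end{document}
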